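\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\EE}{\mathrm{E}_6\times\mathrm{E}_8}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nobreak\smallskip\noindent}

\begin{document}

\title{Singlet sum rules for heterotic Gepner models from modular invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We derive sum rules for the numbers $N_S$ and $N_V$ of chiral and vector multiplets that are neutral under $\EE$ in heterotic Gepner models. Blaszczyk and Oehlmann found by enumeration that 152 orbifolds of the $A_1^9$ model obey $N_S-3N_V=76(4-\cN)$. We prove this relation for every vacuum with $\EE$ at level one whose right movers contain nine minimal models of level one. This includes discrete torsion and $(0,2)$ models, and the proof extends to $\Z_3$ orbifolds at arbitrary torus moduli. We then obtain explicit sum rules for all modular invariants of the thirteen Gepner products with levels $k\le4$. For instance, every simple current invariant of the quintic has $N_S=177+\frac32(h^{1,1}+h^{2,1})$. At arbitrary levels we show that $N_S-3N_V$ is a universal linear function of the multiplicities of states within $\frac14$ of the left-moving unitarity bound. We also show that the $A_1^9$ models with arbitrary discrete torsion realize exactly seven triples $(\cN,N_V,N_S)$.
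\end{abstract}

\tableofcontents

\section{Introduction}

Gepner models \cite{Gepner} are points in the moduli space of the heterotic string at which the whole spectrum can be computed. Their $\mathrm E_6$ charged matter is counted by Hodge numbers and stays the same along the moduli space. The $\mathrm E_6$ singlets behave differently. Their number jumps at special loci \cite{KW,AMP}, and the elliptic genus does not see it because singlets cancel against their conjugates.

Singlets have therefore been counted one model at a time. This was done for the Gepner models and their orbifolds in \cite{LR,FKSS} and for large sets of simple current invariants in \cite{GRS}. Such invariants are equivalent to orbifolds with discrete torsion \cite{KSch}, whose Hodge numbers were listed in \cite{KSk}. Kachru and Witten gave a Landau--Ginzburg method for the count \cite{KW}. Recent enumerations treat the orbifolds of the quintic \cite{BGM,Belavin} and the Gepner point of the $\Z_6$-II orbifold \cite{OP}.

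The results show regularities. In six dimensions the gravitational anomaly fixes the number of hypermultiplets minus the number of vector multiplets. There is no such anomaly in four dimensions, but Erler \cite{Erler} records a ``three Higgs rule'' that often holds in orbifolds: three chiral multiplets become massive along with each gauge boson. A sharper statement is due to Blaszczyk and Oehlmann \cite{BO}. They computed the spectra of 152 Abelian orbifolds of the $A_1^9$ model, also written $1^9$, and found in each case
\begin{equation}\label{BO}
N_S-3N_V=76\,(4-\cN).
\end{equation}
Here $N_S$ and $N_V$ count the $\cN=1$ chiral and vector multiplets neutral under $\EE$, and $\cN$ is the number of space-time supersymmetries. They left the origin of \eqref{BO} open for $\cN<4$ and asked whether other models obey similar relations. We know of no later derivation.

In this work we answer both questions. The combination $N_S-3N_V$ is a coefficient of the new supersymmetric index $\Tr(-1)^F\bar J$ of \cite{CFIV}, which is familiar from threshold corrections \cite{AGN,HM}. We split the right-moving charge $\bar J$ among the minimal models. A factor of level $k$ then gives two holomorphic modular forms, of weights one and three, for $\Gamma_1(k+2)$. For $k\le4$ there are no cusp forms of these weights, so the constant terms determine the singlet contribution. The resulting rules contain \eqref{BO}, and for $\cN=1$ vacua with no vector multiplets in the $\mathbf{27}$ they include
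\begin{equation}\label{introrules}
2^6:\ \ N_S-3N_V=180+H,\qquad\quad 3^5:\ \ N_S-3N_V=165+\tfrac32H,
\end{equation}
where $H=h^{1,1}+h^{2,1}$.

The general idea of constraining massless spectra by holomorphic modular forms goes back to \cite{SW}. Closest to our approach are \cite{EW}, which applies vector-valued forms to the new supersymmetric index of $\cN=2$ vacua, and \cite{BKP}, which counts charged states of $(0,2)$ models with the help of elliptic genera.

Section~\ref{sec:index} specifies the vacua and constructs the modular forms. Section~\ref{sec:rules} states and proves the sum rules. In Section~\ref{sec:examples} we apply them to the $A_1^9$ models and to further examples, and compare with known spectra. Section~\ref{sec:summary} contains a summary. The Eisenstein series used in the proof are listed in Appendix~\ref{app}.

\section{Gepner Models and Their Index}\label{sec:index}

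We first recall how the massless spectrum enters the index. In the second part we turn the contribution of a single minimal model into holomorphic modular forms. Throughout, $e(x)=e^{2\pi ix}$ and $q=e(\tau)$.

\subsection{The vacua and their spectrum}

We consider four-dimensional heterotic vacua with the following properties.
\begin{enumerate}
\item {\bf Left movers:} They consist of the level one $\EE$ current algebra and a unitary remainder with $c=8$ and discrete spectrum. We write $L_0$ for the weight in this remainder.
\item {\bf Right movers:} The $\bar c=9$ superconformal algebra is the diagonal of a product of $N=2$ minimal models of levels $k_i$, with aligned NS and R sectors. The $U(1)$ charge $\bar J=\sum_i\bar J^i$ lies in $\Z+\frac12$ in the R sector.
\item {\bf Consistency:} The vacuum state is unique and the theory is modular invariant.
\end{enumerate}
Any modular invariant of a Gepner product is allowed, including exceptional ones. The left movers need not be supersymmetric.

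The R sector splits into spaces $\cH_0$, $\cH_+$ and $\cH_-$ that accompany the $\mathbf 1$, $\mathbf{27}$ and $\overline{\mathbf{27}}$ of $\mathrm E_6$. By \emph{ground states} we always mean states with $\bar L_0=\frac38$. They have $\bar J=\pm\frac32$ for gauginos and $\bar J=\pm\frac12$ for matter fermions \cite{Gepner,KW}. Including CPT conjugates, their numbers are
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Space & $L_0$ & $|\bar J|=3/2$ & $|\bar J|=1/2$\\ \hline
$\cH_0$ & $0$ & $2$ & $2(\cN-1)$\\
$\cH_0$ & $1$ & $2N_V$ & $2N_S$\\
$\cH_+\oplus\cH_-$ & $1/3$ & $4V_{27}$ & $2H$\\ \hline
\end{tabular}
\end{center}
Here $H$ is the number of chiral multiplets in the $\mathbf{27}$ or $\overline{\mathbf{27}}$, and $V_{27}$ is the number of vector multiplets in the $\mathbf{27}$. The numbers $N_S$ and $N_V$ agree with those of \cite{BO}. We set $D=H-6V_{27}$.

With $(-1)^F=e^{i\pi(3/2-\bar J)}$, the operator $(-1)^F\bar J$ equals $\frac32$ on gauginos and $-\frac12$ on matter fermions. The traces over ground states are therefore
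\begin{equation}\label{index}
\begin{split}
\Tr_{\cH_0}(-1)^F\bar J\,q^{L_0}&=(4-\cN)-(N_S-3N_V)\,q+\dots,\\
\tfrac12\Tr_{\cH_+\oplus\cH_-}(-1)^F\bar J\,q^{L_0-1/3}&=-\tfrac12D+\dots .
\end{split}
\end{equation}
Let $\Delta_i$ be minus the trace of $(-1)^F\bar J^i$ over the ground states of $\cH_0$ with $L_0=1$. Then
\begin{equation}\label{split}
N_S-3N_V=\sum_i\Delta_i .
\end{equation}

For factors of level $k\ge3$ we will need the condition
\begin{equation}\label{gap}
L_0\ge\tfrac13\quad\text{on }\cH_\pm .
\end{equation}
It holds in every $(2,2)$ model. There a state of $\cH_\pm$ gives a left-moving NS state of charge $\pm1$ and weight $L_0+\frac16$, and unitarity bounds this weight below by $\frac12$.

\head{Modular invariance}
Let $Z^0=\Tr_{\cH_0}X$ and $Z^1=\frac12\Tr_{\cH_+\oplus\cH_-}X$, where
\[
X=(-1)^F q^{L_0-1/3}\,\bar q^{\,\bar L_0-3/8}\,e\Big(-\sum_i\bar z_i\bar J^i\Big).
\]
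The light-cone partition function contains the factor
\[
\eta^{-24}\,\theta_{\mathrm E_8}\sum_{\nu=0,\pm}\theta^{\mathrm E_6}_\nu\;\eta^8\Tr_{\cH_\nu}X ,
\]
which must have weight $-1$. The three $\mathrm E_6$ theta functions are independent once fugacities are included, and they combine with those of the $A_2$ lattice into $\theta_{\mathrm E_8}$. Modular invariance therefore says that $(\eta^8Z^0,\eta^8Z^1)$ transforms with weight four, with the usual Gaussian factor in $\bar z_i$, and with the same matrices as the $A_2$ theta functions
\begin{equation}
\Theta_0=1+6q+\dots,\qquad \Theta_1=3q^{1/3}+\dots .
\end{equation}
These have weight one. Their Serre derivatives $\tilde\Theta_\mu=(E_2-12q\partial_q)\Theta_\mu$ have weight three, and
\begin{equation}\label{wronski}
\tilde\Theta_0=1-90q+\dots,\qquad\tilde\Theta_1=-9q^{1/3}+\dots,\qquad
\tilde\Theta_0\Theta_1-\Theta_0\tilde\Theta_1=12\eta^8 .
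\end{equation}
To see the last identity, note that both sides have weight four and transform with a character of $SL_2(\Z)$. Such a character is fixed by its value on $\tau\to\tau+1$. The ratio is thus a bounded holomorphic invariant function, hence constant.

\subsection{Construction of modular forms}

Fix one factor, of level $k$, and put $K=k+2$. Its irreducible Ramond modules $R_{a,b}$ have $a\ge0$, $b\ge1$ and $a+b\le K-1$. The usual labels are $\ell=a+b-1$ and $m=b-a$. The lowest weight exceeds the ground state weight by $ab/K$. For $a=0$ there is one lowest state, of charge $\frac bK-\frac12$. For $a\ge1$ there are two, of charges $\frac{b-a}K\mp\frac12$.

Let $I_{a,b}(\tau,z)$ be the supercharacter, with the lowest state of charge $\frac{b-a}K-\frac12$ counted as even. The supercharacters are linearly independent, as their leading terms show. We extend them to all $(a,b)\in\Z_K^2$ by $I_{a,b}=-I_{-b,-a}$. In these labels the standard transformations \cite{Gepner,KYY} are the case $w=0$ of
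\begin{equation}\label{weil}
\begin{split}
\phi_{a,b}(\tau+1)&=e\Big(\frac{ab}K\Big)\phi_{a,b}(\tau),\\
\phi_{a,b}(-1/\tau)&=\frac{\tau^w}K\sum_{a',b'\in\Z_K}e\Big(-\frac{ab'+a'b}K\Big)\phi_{a',b'}(\tau),
\end{split}
\end{equation}
up to the Gaussian factor in $z$. The matrices in \eqref{weil} are unitary, and they commute with $(a,b)\to(b,a)$ and with $(a,b)\to(-a,-b)$. For odd $w$ we denote by $\cM_w(K)$ the space of holomorphic solutions of \eqref{weil} that are bounded as $\tau\to i\infty$ and obey
\begin{equation}\label{sym}
\phi_{a,b}=\phi_{b,a}=-\phi_{-a,-b}.
\end{equation}

Now set $z_j=0$ in all other factors. Their supercharacters become constants, so that
\begin{equation}
Z^\mu=\frac12\sum_{(a,b)\in\Z_K^2}\Phi^\mu_{a,b}(\tau)\,\overline{I_{a,b}(\tau,z)},\qquad \Phi^\mu_{a,b}=-\Phi^\mu_{-b,-a},
\end{equation}
with \emph{holomorphic} coefficients. The function $\Phi^\mu_{a,b}$ counts, with weight $(-1)^Fq^{L_0-1/3}$, the states in which our factor is in the even lowest state of $R_{a,b}$ and all other factors are in Ramond ground states. By linear independence and unitarity, $\eta^8\Phi^\mu_{a,b}$ transforms with weight four, as in \eqref{weil} on the lower indices and as $\Theta_\mu$ on the upper one. So does $\eta^8\Psi^\mu_{a,b}$, where
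\begin{equation}
\Psi^\mu_{a,b}=\Phi^\mu_{-a,-b}-\Phi^\mu_{a,b}.
\end{equation}
In addition $\Psi^\mu$ obeys \eqref{sym}.

We remove the upper index by expanding in $\Theta$ and $\tilde\Theta$, a standard device for vector-valued forms \cite{MM}. Define
\begin{equation}\label{fg}
f=\tfrac1{12}\big(\Theta_1\Psi^0-\Theta_0\Psi^1\big),\qquad
g=\tfrac1{12}\big(\tilde\Theta_0\Psi^1-\tilde\Theta_1\Psi^0\big).
\end{equation}
By \eqref{wronski},
\begin{equation}\label{invert}
\eta^8\Psi^0=\tilde\Theta_0f+\Theta_0g .
\end{equation}
We claim that
\begin{equation}\label{holo}
f\in\cM_1(K),\qquad g\in\cM_3(K),
\end{equation}
provided that $k\le2$ or that \eqref{gap} holds.

Indeed, $\eta^8f$ and $\eta^8g$ are determinants of two vectors that transform like $\Theta_\mu$. By \eqref{wronski} such determinants carry the character of $\eta^8$. Hence $f$ and $g$ obey \eqref{weil} with $w=1$ and $w=3$. If \eqref{gap} holds, then $\Psi^0=O(q^{-1/3})$ and $\Psi^1=O(1)$, so $f$ and $g$ are bounded. Without \eqref{gap}, unitarity still shows that their exponents are at least $-\frac13$. These exponents equal $ab/K$ modulo one, and \eqref{sym} removes the components with $a+b\equiv0$. For $K=3,4$ the remaining classes are $0,\frac14,\frac13,\frac12$, none of which meets $[-\frac13,0)$. This proves \eqref{holo}.

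\head{The lowest coefficients}
For components with $ab\equiv0$ mod $K$ we write
\begin{equation}
\Psi^0=q^{-1/3}(u+u'q+\dots),\quad\Psi^1=-v+\dots,\quad f=\alpha+\alpha'q+\dots,\quad g=\beta+\beta'q+\dots .
\end{equation}
Equations \eqref{fg} and \eqref{invert} give
\begin{equation}\label{coeff}
\alpha=\frac{3u+v}{12},\qquad\beta=u-\alpha,\qquad -u'=82\alpha-14\beta-\alpha'-\beta' .
\end{equation}
The positive ground state charges of our factor are $\rho_b=\frac12-\frac bK$ with $0<b<\frac K2$. For any vector $x_{a,b}$ we abbreviate
\begin{equation}
x_b=x_{0,b},\qquad x_*=x_{2,3}\ \ (K=6),\qquad\langle x\rangle=\sum_{0<b<K/2}\rho_b\,x_b .
\end{equation}
The component $\Psi^\mu_b$ is the signed count of ground states with $\bar J^i=\rho_b$ minus that with $\bar J^i=-\rho_b$. So $\langle\Psi^\mu\rangle$ is the ground state trace with $\bar J^i$ inserted, and \eqref{index} gives
\begin{equation}\label{totals}
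\Delta_i=-\langle u'\rangle,\qquad\sum_i\langle u\rangle=4-\cN,\qquad\sum_i\langle v\rangle=\tfrac12D .
\end{equation}

The numbers $u$ are properties of the right-moving chiral algebra, and the $v_b$ record the charges of the massless $\mathbf{27}$'s and $\overline{\mathbf{27}}$'s. If $\cN=1$, the two ground states with $L_0=0$ have extremal charge in every factor, so $u_1=2$ and $u_b=0$ for $b>1$. If $V_{27}=0$, represent each charged multiplet by its fermion with $\bar J=+\frac12$. Then
\begin{equation}\label{vb}
v_b=\#\{\bar J^i=\rho_b\}-\#\{\bar J^i=-\rho_b\}.
\end{equation}
Finally, $u_*$ is minus the coefficient of $q^{-1/3}$ in $\Phi^0_{2,3}+\Phi^0_{3,2}$.

\section{Sum Rules for the Singlets}\label{sec:rules}

Our main result is the following. Consider a vacuum as in Section~\ref{sec:index}, and assume \eqref{gap} if some level exceeds two. A factor of level $k\le4$ then contributes to $N_S-3N_V=\sum_i\Delta_i$ the amount
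\begin{equation}\label{main}
\Delta_i=\begin{cases}
\frac{38}3u_1, & k=1,\\[3pt]
15u_1+\frac12v_1, & k=2,\\[3pt]
\frac{33}2u_1+\frac52u_2+3\langle v\rangle, & k=3,\\[3pt]
\frac{43}3u_1+\frac{32}3u_2+11u_*+3v_2, & k=4.
\end{cases}
\end{equation}
This determines $N_S-3N_V$ for every modular invariant of the thirteen products with $c=9$ and all $k_i\le4$:
\[
1^9,\ \ 1^74,\ \ 1^54^2,\ \ 1^34^3,\ \ 1\,4^4,\ \ 1^62^2,\ \ 1^42^24,\ \ 1^22^24^2,\ \ 2^24^3,\ \ 1^32^4,\ \ 1\,2^44,\ \ 2^6,\ \ 3^5 .
\]
When all levels are equal, \eqref{totals} and \eqref{main} give
\begin{align}
1^9:&\quad N_S-3N_V=76\,(4-\cN),\label{r1}\\
2^6:&\quad N_S-3N_V=60\,(4-\cN)+D,\label{r2}\\
3^5:&\quad N_S-3N_V=165+\tfrac32D\qquad(\cN=1).\label{r3}
\end{align}
We prove \eqref{main} first and then turn to higher levels.

\subsection{Levels up to four}

{\bf Constant terms suffice}\par\smallskip\noindent
For a solution $\phi$ of \eqref{weil} define $\hat\phi_{a,t}=\sum_be(bt/K)\,\phi_{a,b}$. Then \eqref{weil} is equivalent to
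\begin{equation}\label{perm}
\hat\phi_{(a,t)}\big|_w\gamma=\hat\phi_{(a,t)\gamma},\qquad\gamma\in SL_2(\Z),
\end{equation}
as one checks on the two generators. For $\phi\in\cM_w(K)$, the $\hat\phi_{0,t}$ are thus modular forms for $\Gamma_1(K)$, and their expansions at the other cusps are among the $\hat\phi_{a,t}$. If all constant terms of $\phi$ vanish, they are cusp forms. For $K\le6$ the group $\Gamma_1(K)$ has no nonzero cusp forms of weight one or three \cite[Ch.~3]{DS}. It follows that \emph{for $K\le6$ and $w=1,3$ the constant terms of $\phi\in\cM_w(K)$ determine all components $\phi_{0,b}$.}

Constant terms occur only for $ab\equiv0$ mod $K$. By \eqref{sym} the independent ones are $\gamma_1$ for $K=3,4$, the pair $(\gamma_1,\gamma_2)$ for $K=5$, and the triple $(\gamma_1,\gamma_2,\gamma_*)$ for $K=6$. The coefficient of $q$ in $\langle\phi\rangle$ is a linear function $\lambda_w(\gamma)$ of them.

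\head{Constraints in weight one}
Let $\phi$ and $\psi$ be bounded holomorphic solutions of \eqref{weil} with $w=1$. Then $\sum_{a,b}\phi_{-a,b}\psi_{a,b}$ is a modular form of weight two for $SL_2(\Z)$ and so vanishes. Take $\phi\in\cM_1(K)$, and take for $\psi$ the series $\sigma G^1$ (for $K=5$) or $LG^1$ (for $K=6$) of Appendix~\ref{app}. The constant term of the sum is $\frac25(\gamma_1-3\gamma_2)$ in the first case and $\frac13(\gamma_1-2\gamma_2-\gamma_*)$ in the second. Hence in weight one
\begin{equation}\label{constraint}
\gamma_1=3\gamma_2\quad(K=5),\qquad\quad\gamma_1=2\gamma_2+\gamma_*\quad(K=6).
\end{equation}

\head{Evaluation}
The constant terms of the Eisenstein series in Table~\ref{tab:eis} span all possibilities in weight three, and all those allowed by \eqref{constraint} in weight one. We can therefore read off $\lambda_1$ and $\lambda_3$ from that table. They are the second and third columns of
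\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}\hline
$K$ & $\lambda_1(\gamma)$ & $-\lambda_3(\gamma)$ & $96\langle\alpha\rangle-\lambda_1(\alpha)+\lambda_3(\alpha)$\\ \hline
3 & $\gamma_1$ & $15\gamma_1$ & $0$\\
4 & $\gamma_1$ & $17\gamma_1$ & $6\alpha_1$\\
5 & $\gamma_1$ & $18\gamma_1+3\gamma_2$ & $36\langle\alpha\rangle$\\
6 & $2\gamma_1-2\gamma_2$ & $19\gamma_1+4\gamma_2+11\gamma_*$ & $36\alpha_2$\\ \hline
\end{tabular}
\end{center}
In the last column we have used that $\alpha$ obeys \eqref{constraint}. By \eqref{holo} we have $\langle\alpha'\rangle=\lambda_1(\alpha)$ and $\langle\beta'\rangle=\lambda_3(\beta)$. Equations \eqref{coeff} and \eqref{totals} then give
\begin{equation}\label{final}
\Delta_i=-14\langle u\rangle-\lambda_3(u)+\big[\,96\langle\alpha\rangle-\lambda_1(\alpha)+\lambda_3(\alpha)\,\big].
\end{equation}
Inserting the table and $\alpha=(3u+v)/12$ yields \eqref{main}. This completes the proof.

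The bracket in \eqref{final} vanishes only for $K=3$. This is why the charged matter drops out of \eqref{BO} but appears in the other rules.

\subsection{Arbitrary levels}\label{sec:all}

At $K=7$ the weight three cusp form $\eta(\tau)^3\eta(7\tau)^3$ appears, and the argument above no longer applies. A weaker statement holds at every level.

\smallskip\noindent
\emph{Assume \eqref{gap}. For each $k$ there is a linear form, depending only on $k$, that expresses $\Delta_i$ through the coefficients of $\Psi^0$ with $L_0\le\frac14$ and those of $\Psi^1$ with $L_0\le\frac13+\frac14$.}
\smallskip

To prove this, suppose that all exponents of $\phi\in\cM_w(K)$ exceed $w/12$. The function $\sum_{a,b}|\phi_{a,b}/\eta^{2w}|^2$ is subharmonic, it is $SL_2(\Z)$ invariant by unitarity, and it tends to zero at the cusp. By the maximum principle it vanishes. Hence the linear map that sends $\phi$ to its coefficients of order at most $w/12$ is injective, and every linear function on $\cM_w(K)$ factors through it. By \eqref{coeff} and \eqref{totals}, $\Delta_i$ is a fixed linear function of $f$ and $g$. By \eqref{fg}, their coefficients of order at most $\frac14$ involve only the stated coefficients of $\Psi^0$ and $\Psi^1$.

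This applies to all modular invariants of all 168 Gepner products. The linear form can be computed from bases of $\cM_1(K)$ and $\cM_3(K)$, but we have not tabulated it for $k\ge5$.

\section{Examples}\label{sec:examples}

We now work out the consequences of \eqref{main} and compare them with spectra that were computed by other methods.

\subsection{The $A_1^9$ models}

Equation \eqref{r1} is the relation \eqref{BO}. Its proof used neither \eqref{gap} nor any knowledge of the modular invariant. It therefore covers the 152 models of \cite{BO}, their versions with discrete torsion, and all $(0,2)$ vacua with the same right movers and $\EE$ at level one.

The derivation also shows where the number 76 comes from. For $K=3$ the series $6G^1$ has $(0,1)$ component $\Theta_0$, and its Serre derivative has $(0,1)$ component $\tilde\Theta_0$. Since constant terms suffice, $f_1=\alpha_1\Theta_0$ and $g_1=\beta_1\tilde\Theta_0$. The two terms in \eqref{invert} are then proportional, and to all orders in $q$ the ground state trace is
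\begin{equation}\label{tower}
\Tr_{\cH_0}(-1)^F\bar J\,q^{L_0-1/3}=(4-\cN)\,\frac{\Theta_0\tilde\Theta_0}{\eta^8}
=(4-\cN)\,q^{-1/3}\big(1-(90-6-8)\,q+\dots\big).
\end{equation}
The $A_2$ theta function enters twice, once through the complement of $\mathrm E_6$ in $\mathrm E_8$ and once through the level one minimal model.

The rule holds for each of the nine factors separately. Let $\cN=1$, and let $N_i^\pm$ count the singlet fermions with $\bar J=\frac12$ and $\bar J^i=\pm\frac16$. Then $3\Delta_i=N_i^+-N_i^--N_V=76$. Together with \eqref{r1} this gives
\begin{equation}
N_i^-=76+N_V,\qquad N_i^+=2\,(76+N_V),
\end{equation}
even if the model has no symmetry that permutes the factors.

\head{All singlet spectra}
The level one model is a free boson. Its NS states have charge $n/3$ and weight $n^2/6$ plus an oscillator number, and its NS modules are labelled by $n$ mod 3. This leads to the familiar description by ternary codes (see \cite{GJF} for the chiral case). A $(2,2)$ model with nine such factors on each side is given by a subspace $\Gamma\subset\F_3^9\oplus\F_3^9$ that is self-dual for $x\cdot x'-\bar x\cdot\bar x'$. It contains $(\mathbf 1,0)$ and $(0,\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$. This includes all Abelian orbifolds with any discrete torsion \cite{KSch}.

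We show that the possible spectra are exactly the following.
\begin{center}
\begin{tabular}{|c|ccc|cc|cc|}\hline
$\cN$ & 1&1&1&2&2&4&4\\
$N_V$ & 8&14&32&14&32&32&86\\
$N_S$ & 252&270&324&194&248&96&258\\ \hline
\end{tabular}
\end{center}

Let $C_L$ and $C_R$ be the intersections of $\Gamma$ with the two summands. The projection of $\Gamma$ to the second summand has kernel $C_L$ and image $C_R^\perp$. So both codes have the same dimension $d+1$, and $d\le3$ since they are self-orthogonal. Each word is orthogonal to itself and to $\mathbf 1$. The three symbols therefore occur in it with multiplicities $(9,0,0)$, $(6,3,0)$ or $(3,3,3)$, in some order.

The vector multiplets come from neutral left-moving currents. Eight of these are oscillators. The others are vectors $n\in\Z^9$ that reduce to a word of $C_L$ and have $\sum n_j=0$ and $\sum n_j^2=6$. Such vectors are permutations of $(1^3,(-1)^3,0^3)$ or of $\pm(2,-1,-1,0^6)$. A coset of $\F_3\mathbf 1$ of type $(3,3,3)$ contains three of the first kind, and one of type $(6,3,0)$ contains three of the second. Hence
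\begin{equation}
N_V=8+3(3^d-1)=5+3^{d+1}.
\end{equation}

The extra supersymmetries come from right-moving fields of weight $\frac12$ and charge one. So $\cN-1$ is the number $m$ of words in $C_R$ that are permutations of $(1^3,0^6)$. Two such words are orthogonal and thus disjoint, and together with $\mathbf 1$ they generate a third. Therefore $m\in\{0,1,3\}$, with $d\ge1$ if $m=1$ and $d\ge2$ if $m=3$.

Next consider $s(x)=|\sum_je(x_j/3)|^2$. Its average over $C_R$ is the number of ordered pairs of coordinates that agree on the whole code, which is at least nine. It equals $81$ on the three constant words, $27$ on the $6m$ words of type $(6,3,0)$, and zero otherwise. Thus $243+162m\ge3^{d+3}$, so $d=3$ forces $m=3$. Seven pairs $(m,d)$ remain, and \eqref{r1} gives the table. All seven spectra occur in the list of \cite{BO}, so discrete torsion adds no new ones.

\head{Away from the Fermat point}
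The relation \eqref{BO} also holds for symmetric and asymmetric $\Z_3$ orbifolds of a six-torus, at any values of the torus moduli. We assume that the twist rotates each right-moving plane by $2\pi/3$ and that $\EE$ is unbroken at level one.

Introduce a single potential $\bar z$ for $\bar J$, and label the orbifold sectors by $(a,t)\in\Z_3^2$. The sector $(0,0)$ is of order $\bar z^3$ because of the fermion zero modes. Every other sector is a holomorphic function of $\tau$ times the complex conjugate of
\[
e(az)\,\big[\vartheta_1(z+x)/\vartheta_1(x)\big]^3,\qquad x=(a\tau+t)/3 .
\]
By the product formula for $\vartheta_1$, the derivative of this expression at $z=0$ is $-6\pi i\,\hat G^1_{a,t}$. Hence the traces $Z^\mu$ with $\bar J$ inserted take the form $\frac14\sum_{a,b}\Psi^\mu_{a,b}\overline{G^1_{a,b}}$, where $\Psi^\mu$ is holomorphic and obeys \eqref{sym}.

For $K=3$ a vector obeying \eqref{sym} has only the two independent components $(0,1)$ and $(1,1)$, and $G^1_{0,1}$ and $G^1_{1,1}$ are linearly independent. So $\Psi^\mu$ is unique and transforms as in Section~\ref{sec:index}, and the ground state traces are $\langle\Psi^\mu\rangle$. The argument for $k=1$ now applies without change and gives \eqref{tower}.

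This proves the three Higgs rule for the neutral multiplets of these orbifolds. It explains the sequence $(N_S,N_V)=(324,32)$, $(264,12)$, $(258,10)$, $(252,8)$, found in \cite{BO} along the torus moduli of the $SU(3)^4$ model.

\subsection{The quintic and the $2^6$ model}

For a simple current invariant of $3^5$ the rule \eqref{r3} determines $N_S$ itself. The holomorphic fields of such a model lie in products of simple current modules. Apart from the vacuum, the NS modules of this kind at $k=3$ have lowest weight and charge $(\frac3{10},\pm\frac35)$ or $(\frac7{10},\pm\frac15)$, and descendants add multiples of $\frac12$ to the weight. No product contains a field of weight $\frac12$. Outside the vacuum module, weight one requires one factor of each type, and then the charge is not an integer. Hence $\cN=1$, $V_{27}=0$ and $N_V=4$, so that
\begin{equation}\label{quintic}
N_S=177+\tfrac32\big(h^{1,1}+h^{2,1}\big).
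\end{equation}
For the Hodge numbers $(1,101)$, $(5,49)$, $(21,17)$ and $(1,21)$ this gives $330$, $258$, $234$ and $210$. These are the four values obtained by enumeration in \cite{Belavin}, the first and third in agreement with \cite{KW} and \cite{BGM}. Equation \eqref{quintic} holds equally in the presence of discrete torsion.

For the $2^6$ Gepner model, with $H=90$ and $N_V=5$, the rule \eqref{r2} gives $N_S=285$. Its $\cN=2$ case can be compared with six dimensions. Consider the standard embedding on $K3\times T^2$, with $n'$ extra vector multiplets in six dimensions and $n_T$ left-moving currents on the torus. Anomaly cancellation requires ten hypermultiplets in the $\mathbf{56}$ and $65+n'$ singlet ones \cite{Erler}. Thus $N_V=1+n'+n_T$ and $N_S=N_V+40+2(65+n')$, which gives $N_S-3N_V=168-2n_T$. The $2^2$ torus has $n_T=6$, and the value $156$ agrees with \eqref{r2} for $H=42$ and $V_{27}=1$. The $1^3$ torus has $n_T=8$, and the value $152$ agrees with \eqref{r1}.

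\subsection{The $1^42^24$ model}

Our last example tests three lines of \eqref{main} at once. It is the $\Z_{12}$ Landau--Ginzburg orbifold with
\[
\mathcal W=x^6+y_1^4+y_2^4+z_1^3+z_2^3+z_3^3+z_4^3 ,
\]
which has $\cN=1$, $V_{27}=0$ and $H=35+11$. In the sector $t\in\Z_{12}$ a twisted field has $\bar J^i=\frac12-\{t/K\}$, and an untwisted field with exponent $\ell$ has $\bar J^i=\frac12-(\ell+1)/K$. The charged fermions with $\bar J=\frac12$ and their contributions to \eqref{vb} are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$t$ & Monomials & Number & $v_1$ summed over $y_1,y_2$ & $v_2$ of $x$\\ \hline
0 & all of degree one & 30 & 26 & 9\\
4 & $y_1^2,\ y_1y_2,\ y_2^2$ & 3 & 0 & $-3$\\
6 & $xz_j,\ x^3$ & 5 & 0 & 3\\
7 & 1 & 1 & $-2$ & 0\\
9 & $z_jz_l$, $j<l$ & 6 & 12 & 0\\
10 & 1 & 1 & 0 & $-1$\\ \hline
\multicolumn{2}{|c|}{Total} & 46 & 36 & 8\\ \hline
\end{tabular}
\end{center}

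It remains to find $u_*$. The left-moving vacuum is paired with the twelve spectral flows $(a,b)=(s,1-s)$, with the same $s\in\Z_{12}$ in every factor. The factor $x$ lies in $R_{2,3}$ or $R_{3,2}$, with all others in ground states, only for $s=9$ and $s=4$. In both cases the even lowest state has $\bar J=-\frac12$ and so $(-1)^F=1$. Hence $u_*=-2$, and \eqref{main} gives
\begin{equation}
N_S-3N_V=4\cdot\tfrac{76}3+\big(2\cdot30+\tfrac12\cdot36\big)+\big(\tfrac{86}3-22+3\cdot8\big)=210 .
\end{equation}
The Landau--Ginzburg computation of \cite{OP} finds 231 singlets and the extra gauge group $U(1)^7$, and indeed $231-3\cdot7=210$.

\section{Summary and Discussion}\label{sec:summary}

We have shown that the relation observed in \cite{BO} follows from modular invariance. It needs only the $\EE$ current algebra on the left and level one minimal models, or a $\Z_3$ twisted torus, on the right. It is the simplest case of the sum rules \eqref{main}, which cover thirteen Gepner products with arbitrary modular invariants. These rules give the number of singlets from the gauge group, the right-moving chiral algebra and the charges of the $\mathbf{27}$'s and $\overline{\mathbf{27}}$'s, without constructing any singlet state.

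The results have three limitations. For $k\ge5$ we have only the statement of Section~\ref{sec:all}, which involves massive states and has no closed form. For $(0,2)$ models with $k\ge3$ we have to assume \eqref{gap}, since otherwise $f$ and $g$ may have poles at the cusp. Finally, general deformations destroy the right-moving structure that we use, and the rules can then fail. The deformation of the $\Z_3\times\Z_{3,\mathrm{free}}$ model in \cite{BO} with $(N_S,N_V)=(196,6)$ is an example.

It would be useful to express the cusp form contributions at $k=5,6$ through the lightest massive states. One could also replace $\mathrm E_6$ by $SO(10)$, for which the theta functions of $A_3$ take over the role of those of $A_2$.

\appendix
\section{List of Eisenstein Series}\label{app}

For $w=1,3$ and $(a,b)\in\Z_K^2$ let
\begin{equation}
G^w_{a,b}=\kappa^w_{a,b}+\sum_{d\equiv b,\ d'\equiv a}d^{\,w-1}q^{dd'/K}-\sum_{d\equiv-b,\ d'\equiv-a}d^{\,w-1}q^{dd'/K},
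\end{equation}
where $d,d'\ge1$ and congruences are modulo $K$. The constants vanish except for
\begin{equation}
\kappa^1_{0,b}=\kappa^1_{b,0}=\frac12-\frac bK,\qquad
\kappa^3_{0,b}=-\frac{K^2}3B_3\Big(\frac bK\Big),\qquad0<b<K,
\end{equation}
with $B_3(x)=x(x-\frac12)(x-1)$. Up to a common factor, $\hat G^w_{a,t}$ is Hecke's Eisenstein series $\sum(c\tau+d)^{-w}$, summed over $(c,d)\equiv(a,t)$ and regularized for $w=1$. These series obey \eqref{perm} \cite[Ch.~4]{DS}, so $G^w$ obeys \eqref{weil}.

Three operations produce further solutions of \eqref{weil}:
\begin{itemize}
\item Transposition, $\phi^T_{a,b}=\phi_{b,a}$. We write $\phi^+=\phi+\phi^T$.
\item For $K=5$, the map $(\sigma\phi)_{a,b}=\phi_{3a,2b}$, which preserves $ab$ mod 5.
\item The lift from $K=3$ to $K=6$, given by $(L\phi)_{a,b}=\phi_{a/2,b}$ for even $a$ and by zero for odd $a$. Its Fourier transform is $2\hat\phi_{a/2,t/2}$ for even $a,t$ and zero otherwise, so it obeys \eqref{perm}.
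\end{itemize}
The entries of Table~\ref{tab:eis} follow from two observations. The coefficient of $q$ is $\delta_{b,1}-\delta_{b,-1}$ in $G^w_{0,b}$, and it is $K^{w-1}(\delta_{b,1}-\delta_{b,-1})$ in $G^w_{b,0}$. The components $(0,1)$, $(0,2)$ and $(2,3)$ of $(L\phi)^+$ are $\phi_{0,1}$, $\phi_{1,0}-\phi_{0,1}$ and $\phi_{1,0}$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}\hline
$K$ & $w$ & $\phi$ & Constant terms $\gamma$ & Coefficient of $q$ in $\langle\phi\rangle$\\ \hline
3&1&$G^1$&$1/6$&$1/6$\\
 &3&$(G^3)^+$&$-1/9$&$5/3$\\ \hline
4&1&$G^1$&$1/4$&$1/4$\\
 &3&$(G^3)^+$&$-1/4$&$17/4$\\ \hline
5&1&$G^1$&$(3/10,\ 1/10)$&$3/10$\\
 &3&$(G^3)^+$&$(-2/5,\ -1/5)$&$39/5$\\
 &3&$(\sigma G^3)^+$&$(-1/5,\ 2/5)$&$12/5$\\ \hline
6&1&$G^1$&$(1/3,\ 1/6,\ 0)$&$1/3$\\
 &1&$(LG^1)^+$&$(1/6,\ 0,\ 1/6)$&$1/3$\\
 &3&$(G^3)^+$&$(-5/9,\ -4/9,\ 0)$&$37/3$\\
 &3&$(LG^3)^+$&$(-1/9,\ 1/9,\ 0)$&$5/3$\\
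 &3&$(L(G^3)^T)^+$&$(0,\ -1/9,\ -1/9)$&$5/3$\\ \hline
\end{tabular}
\caption{\label{tab:eis}Eisenstein series in $\cM_w(K)$. The lift $L$ acts on the series with $K=3$.}
\end{table}

\begin{thebibliography}{99}
\bibitem{Gepner} D.~Gepner, \emph{Space-time supersymmetry in compactified string theory and superconformal models}, Nucl. Phys. B296 (1988) 757.
\bibitem{KW} S.~Kachru and E.~Witten, \emph{Computing the complete massless spectrum of a Landau--Ginzburg orbifold}, Nucl. Phys. B407 (1993) 637, hep-th/9307038.
\bibitem{AMP} P.~S.~Aspinwall, I.~V.~Melnikov and M.~R.~Plesser, \emph{(0,2) Elephants}, arXiv:1008.2156.
\bibitem{LR} C.~A.~L\"utken and G.~G.~Ross, \emph{Taxonomy of heterotic superconformal field theories}, Phys. Lett. B213 (1988) 152.
\bibitem{FKSS} J.~Fuchs, A.~Klemm, C.~Scheich and M.~G.~Schmidt, \emph{Spectra and symmetries of Gepner models compared to Calabi--Yau compactifications}, Annals Phys. 204 (1990) 1.
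\bibitem{GRS} B.~Gato-Rivera and A.~N.~Schellekens, \emph{Asymmetric Gepner models (revisited)}, arXiv:1003.6075.
\bibitem{KSch} M.~Kreuzer and A.~N.~Schellekens, \emph{Simple currents versus orbifolds with discrete torsion: a complete classification}, Nucl. Phys. B411 (1994) 97.
\bibitem{KSk} M.~Kreuzer and H.~Skarke, \emph{ADE string vacua with discrete torsion}, hep-th/9307145.
\bibitem{BGM} A.~Belavin, D.~Gepner and G.~Makarov, \emph{Free-field construction of heterotic string compactified on Calabi--Yau orbifolds via correspondence with $\mathcal N=2$ SCFT minimal models}, arXiv:2606.27490.
\bibitem{Belavin} V.~Belavin, \emph{The complete massless singlet spectrum in the free-field construction of heterotic strings on Calabi--Yau orbifolds}, arXiv:2607.19289.
\bibitem{OP} P.-K.~Oehlmann and S.~A.~Patil, \emph{Heterotic selection rules, sheet by sheet, line by line}, arXiv:2612.41499, Appendix C.
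\bibitem{Erler} J.~Erler, \emph{Anomaly cancellation in six dimensions}, hep-th/9304104.
\bibitem{BO} M.~Blaszczyk and P.-K.~Oehlmann, \emph{Tracing symmetries and their breakdown through phases of heterotic (2,2) compactifications}, arXiv:1512.03055.
\bibitem{CFIV} S.~Cecotti, P.~Fendley, K.~Intriligator and C.~Vafa, \emph{A new supersymmetric index}, Nucl. Phys. B386 (1992) 405.
\bibitem{AGN} I.~Antoniadis, E.~Gava and K.~S.~Narain, \emph{Moduli corrections to gauge and gravitational couplings in four-dimensional superstrings}, Nucl. Phys. B383 (1992) 93.
\bibitem{HM} J.~A.~Harvey and G.~Moore, \emph{Algebras, BPS states, and strings}, Nucl. Phys. B463 (1996) 315.
\bibitem{SW} A.~N.~Schellekens and N.~P.~Warner, \emph{Anomalies, characters and strings}, Nucl. Phys. B287 (1987) 317.
\bibitem{EW} Y.~Enoki and T.~Watari, \emph{Modular forms as classification invariants of 4D $N=2$ heterotic--IIA dual vacua}, arXiv:1911.09934.
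\bibitem{BKP} M.~Beccaria, M.~Kreuzer and A.~Puhm, \emph{Counting charged massless states in the (0,2) heterotic CFT/geometry connection}, arXiv:1010.4564.
\bibitem{KYY} T.~Kawai, Y.~Yamada and S.-K.~Yang, \emph{Elliptic genera and $N=2$ superconformal field theory}, Nucl. Phys. B414 (1994) 191.
\bibitem{MM} C.~Marks and G.~Mason, \emph{Structure of the module of vector-valued modular forms}, J. London Math. Soc. 82 (2010) 32.
\bibitem{DS} F.~Diamond and J.~Shurman, \emph{A First Course in Modular Forms}, Springer, 2005.
\bibitem{GJF} D.~Gaiotto and T.~Johnson-Freyd, \emph{Holomorphic SCFTs with small index}, arXiv:1811.00589.
\end{thebibliography}

\end{document}
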